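\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\ep}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Jst}{J_{\rm st}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{The exact rate of Fisher information convergence in the Central Limit Theorem}
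\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We show that the standardized Fisher information of a sum of independent and identically distributed random variables is asymptotically equivalent to an explicit functional of a single summand. We assume only that the variance is finite and that the Fisher information is eventually finite. We deduce that the rate of convergence is $O(1/n)$ if and only if the summands have tails of order $x^{-4}\log x$, and we identify the asymptotic constant. We also find, up to absolute constants and for every $n$, the best bound in terms of the fourth moment and the Fisher information of a summand.
\end{abstract}

\section{Introduction}

Let $Y, Y_1, Y_2, \ldots$ be independent and identically distributed (i.i.d.) real random variables with mean $0$ and finite variance, scaled so that $\ep Y^2 = 1$, and put $U_n = (Y_1 + \ldots + Y_n)/\sqrt{n}$. Throughout, $Z$ is an independent standard Gaussian, with density $\phi$. We ask how quickly $U_n$ approaches $Z$ in the following sense.

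\begin{definition}
If $W$ has an absolutely continuous density $p$, its score is $\varrho_W = p'/p$ and its Fisher information is $J(W) = \ep \varrho_W(W)^2$. Otherwise $J(W) = \infty$. The standardized Fisher information is $\Jst(W) = {\rm Var}(W) J(W) - 1$. When $W$ has mean $0$, variance $1$ and finite Fisher information,
$$ \Jst(W) = \ep \left( \varrho_W(W) + W \right)^2 = \int \frac{(p'(x) + x p(x))^2}{p(x)} \, dx. $$
\end{definition}

Artstein, Ball, Barthe and Naor \cite{abbn} and Johnson and Barron \cite{jb} showed that $\Jst(U_n) = O(1/n)$ when $Y$ has finite Fisher information and satisfies a Poincar\'{e} inequality. Our starting point is the theorem of Johnson \cite[Theorem 1.2]{johnson} that
\begin{equation} \label{eq:johnson}
\Jst(U_n) \leq \frac{\Jst(Y)}{1 + \Theta (n-1)} \qquad \mbox{for all $n \geq 1$,}
\end{equation}
where $\Theta = \Theta^{(2)} \geq 0$ is a spectral quantity related to maximal correlation. This gives a rate only if $\Theta^{(2)} > 0$, which forces all moments of $Y$ to be finite \cite[Section 3]{johnson}.

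The strongest results we know under moment conditions are due to Bobkov, Chistyakov and G\"{o}tze \cite{bcgfisher}. They assume that $J(U_m) < \infty$ for some $m$ and that $\ep |Y|^s < \infty$, and expand $\Jst(U_n)$ in powers of $1/n$ with remainder $o(n^{-(s-2)/2} (\log n)^{-(s-3)_+/2})$. For $s=4$, writing $\gamma_3 = \ep Y^3$, this reads
\begin{equation} \label{eq:bcg}
\Jst(U_n) = \frac{\gamma_3^2}{2n} + o \left( \frac{1}{n \sqrt{\log n}} \right).
\end{equation}
They also state that $n \Jst(U_n)$ is bounded by an unspecified function of $\ep Y^4$ and $J(Y)$. The expansion identifies the order of $\Jst(U_n)$ when it contains a non-zero term, and for $s < 4$ it contains no terms.

Our main result gives the asymptotic behaviour of $\Jst(U_n)$ in all cases. It is expressed through the effect of replacing just one of $n$ Gaussian summands by $Y$.

\begin{definition} \label{def:leading}
For $n \geq 2$, let $g_n$ be the density of $n^{-1/2} Y + (1-1/n)^{1/2} Z$. Define the function $h_n$ and the leading term $\Lambda_n$ by
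$$ h_n = n \left( \frac{g_n}{\phi} - 1 \right), \qquad \Lambda_n = \ep \, \frac{h_n'(Z)^2}{1 + |h_n(Z)|}. $$
\end{definition}

\begin{theorem} \label{thm:main}
Let $Y$ be non-Gaussian with mean $0$ and variance $1$, and suppose that $J(U_m) < \infty$ for some $m$. Then
$$ \lim_{n \rightarrow \infty} \frac{\Jst(U_n)}{\Lambda_n} = 1. $$
\end{theorem}

The excluded cases are trivial: either $Y$ is Gaussian and both quantities vanish, or $\Jst(U_n)$ is infinite for all $n$. Proposition \ref{prop:master} below is a non-asymptotic form of the theorem.

By evaluating $\Lambda_n$ we characterize the laws which achieve a given rate. Write
$$ L(x) = \ep \left[ Y^2 ; |Y| > x \right], \qquad A_r = \limsup_{x \rightarrow \infty} \left( \frac{x^2}{4 r \log x} \right)^r L(x). $$

\begin{theorem} \label{thm:rates}
Suppose that $J(U_m) < \infty$ for some $m$, and let $0 < r \leq 1$. Then $\Jst(U_n) = O(n^{-r})$ if and only if $A_r < \infty$. In that case
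$$ \limsup_{n \rightarrow \infty} \, n^r \Jst(U_n) = \begin{cases} A_r & \mbox{if $r < 1$,} \\ A_1 + \gamma_3^2/2 & \mbox{if $r = 1$,} \end{cases} $$
and the same formula holds with $\liminf$ in place of $\limsup$, both here and in $A_r$.
\end{theorem}

This gives the exact range of validity of an inequality of the form \eqref{eq:johnson}. It includes laws with infinite fourth moment.

\begin{corollary} \label{cor:johnson}
Suppose that $J(Y) < \infty$. Then \eqref{eq:johnson} holds for some $\Theta > 0$ if and only if $\pr(|Y| > x) = O(x^{-4} \log x)$ as $x \rightarrow \infty$.
\end{corollary}

Next we consider bounds which hold uniformly over a class of laws. For $I, \tau, c > 0$ put
$$ \Psi_c(I,\tau) = \min \left\{ I, \;\; \frac{\min(I,1)}{\tau} + \frac{1}{\tau \log(e + \tau)} + I e^{-c \tau/I} \right\}. $$

\begin{theorem} \label{thm:uniform}
Let $\mathcal{J}_n(I,\beta)$ be the supremum of $\Jst(U_n)$ over all $Y$ with mean $0$, variance $1$, $\Jst(Y) \leq I$ and $\ep Y^4 \leq \beta$. There are absolute constants $C, c > 0$ such that, for all $I > 0$, $\beta \geq 4$ and $n \geq 1$,
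\begin{equation} \label{eq:twosided}
c \, \Psi_C(I, n/\beta) \leq \mathcal{J}_n(I,\beta) \leq C \, \Psi_c(I,n/\beta).
\end{equation}
In particular, every such $Y$ satisfies
\begin{equation} \label{eq:BE}
\Jst(U_n) \leq \frac{C \beta}{n} \left( I^2 + \frac{1}{\log(e + 1/I)} \right) \qquad \mbox{for all $n \geq 1$,}
\end{equation}
and for every $I$ and $\beta$ the coefficient of $1/n$ is best possible up to an absolute factor.
\end{theorem}

We do not compute the absolute constants. For a particular law whose $\Theta^{(2)}$ is known, \eqref{eq:johnson} may therefore still give the better numerical bound.

The idea of describing a rate of convergence by an explicit leading term, with no moment assumption beyond the variance, is due to Hall \cite{hall} in the setting of distribution functions. In that setting, Ibragimov \cite{ibragimov} gave necessary and sufficient conditions for polynomial rates. The extra difficulty for Fisher information is that the density appears in a denominator, so that rare large summands act non-linearly. The level $\sqrt{n \log n}$ at which they take effect is familiar from large deviation theory \cite{nagaev}, and appears in the entropy bounds of \cite{bcgentropy}. Like \cite{bcgfisher,bcgentropy}, we treat a central region and the tails separately. We replace their Edgeworth expansions by Cram\'{e}r's exponential tilting and a decomposition according to the number of large summands. In other directions, Dung \cite{dung} bounds the Fisher information of non-identically distributed sums and of non-linear statistics, and Deng, Wang and Xu \cite{dwx} extend the bound of \cite{jb} to $\re^d$ under a Poincar\'{e} inequality.

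Section \ref{sec:defs} sets up notation and splits $h_n$ into two parts. Section \ref{sec:props} evaluates $\Lambda_n$ and shows that it controls smooth test functions. Section \ref{sec:conv} estimates the density of a sum of truncated variables. Theorems \ref{thm:main}, \ref{thm:rates} and \ref{thm:uniform} are proved in Sections \ref{sec:compare}, \ref{sec:rates} and \ref{sec:uniform} respectively. Section \ref{sec:future} lists open questions, and Appendix \ref{sec:fourier} contains a characteristic function estimate.

\section{Leading term definitions} \label{sec:defs}

Fix $n \geq 2$, and write $h = h_n$ and $\Lambda = \Lambda_n$. Let $X = Y/\sqrt{n}$ and $G = Z/\sqrt{n}$. Let $\mu$ be the law of $X$ and put $\nu = n \mu$, so that $\int u \, d\nu = 0$ and $\int u^2 d\nu = 1$. Define
$$ \ell = \ell_n = \int \min(u^2,u^4) \, d\nu(u), \qquad \gamma = \int_{|u| \leq 1} u^3 \, d\nu(u). $$
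Then $\ell_n \rightarrow 0$ by dominated convergence, and
\begin{equation} \label{eq:ell}
\frac{3}{4n} \leq \ell = \frac{2}{n} \int_0^{\sqrt{n}} x L(x) \, dx \leq \min \left( 1, \frac{\ep Y^4}{n} \right), \qquad \gamma^2 \leq \ell, \qquad L(\sqrt{n}) \leq \ell.
\end{equation}
The first inequality follows from $\min(ny, y^2) \geq y - 1/4$ with $y = Y^2$, and the bound on $\gamma^2$ from Cauchy--Schwarz.

We write $\av{f} = \ep f(Z)$ and $\wh{\mu}(t) = \int e^{itu} d\mu(u)$, and use the Hermite polynomials $H_2(x) = x^2-1$ and $H_3(x) = x^3 - 3x$. Positive constants $C$ and $c$ may change from line to line, and are absolute unless stated otherwise. We interpret $0/0$ as $0$. We often use Cauchy--Schwarz in the form
\begin{equation} \label{eq:CS}
\frac{ \left( \int a \, d\pi \right)^2}{\int b \, d\pi} \leq \int \frac{a^2}{b} \, d\pi,
\end{equation}
where $b \geq 0$ and $\pi$ is a positive measure, which may be a counting measure.

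Let $V$ be a centred Gaussian of variance $1 - 1/n$, with density $\psi \leq \sqrt{2} \phi$. Put $\kappa(x,u) = \psi(x-u)/\phi(x)$. Then $h(x) = \int (\kappa(x,u) - 1) \, d\nu(u)$, and direct calculation gives
\begin{equation} \label{eq:kappa}
\kappa(x,u) \leq \sqrt{2} \, e^{ux - u^2/2}, \qquad \partial_x \kappa(x,u) = \left( u - \frac{x-u}{n-1} \right) \kappa(x,u).
\end{equation}

\begin{definition} \label{def:split}
Let $T \geq 1$, and let $\chi: \re \rightarrow [0,1]$ be a measurable function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2T,2T]$. Define
$$ \nu_1 = (1-\chi) \nu, \qquad h_1(x) = \int \kappa(x,u) \, d\nu_1(u), \qquad h_0 = h - h_1, \qquad \wt{\Lambda} = \av{ \frac{h'^2}{1+h_1} }. $$
\end{definition}

Thus $h_1 \geq 0$ is the contribution of large values of $X$, and $\av{h_1} = \nu_1(\re) \leq \ell$.

\begin{lemma} \label{lem:split}
For all $x \in \re$ and $R \geq 100T$,
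\begin{align}
|h_0(x) - \gamma H_3(x)/6| + |h_0'(x) - \gamma H_2(x)/2| & \leq C \ell e^{5T|x|}, \label{eq:h0} \\
|h_1'(x)| & \leq C (1+|x|)(1 + h_1(x)), \label{eq:h1} \\
\big| \Lambda^{1/2} - \wt{\Lambda}^{1/2} \big| & \leq \wt{\Lambda}^{1/2} \sup_{[-R,R]} |h_0| + C e^{-R^2/8}. \label{eq:tilde}
\end{align}
In particular $|h_0(x)| + |h_0'(x)| \leq C \sqrt{\ell} \, e^{5T|x|}$.
\end{lemma}
\begin{proof}
Put $\kappa_j(x) = \partial_u^j \kappa(x,0)$. The function
$$ \chi(u) \kappa(x,u) - \kappa_0(x) - \kappa_1(x) u - \kappa_2(x) u^2/2 - \kappa_3(x) u^3 \one_{\{|u| \leq 1\}}/6 $$
and its $x$-derivative are bounded in modulus by $C \min(u^2,u^4) e^{5T|x|}$. For $|u| \leq 1$ this is Taylor's theorem, and for $|u| > 1$ it holds term by term, by \eqref{eq:kappa}. Integrating against $\nu$ gives
$$ h_0 = n(\kappa_0 - 1) + \kappa_2/2 + \gamma \kappa_3/6 + O(\ell e^{5T|x|}), $$
and the same for the derivative. With $\omega = n/(n-1)$ we have
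$$ \kappa_0 = \sqrt{\omega} \, e^{-x^2/(2n-2)}, \qquad \kappa_2 = (\omega^2 x^2 - \omega) \kappa_0, \qquad \kappa_3 = (\omega^3 x^3 - 3 \omega^2 x) \kappa_0. $$
Hence $n(\kappa_0 - 1) + H_2/2$, $\kappa_2 - H_2$, $\kappa_3 - H_3$ and their derivatives are all $O((1+|x|)^5/n)$. Since $1/n \leq 2\ell$, this proves \eqref{eq:h0}.

If $|u - x| \leq |x| + 1$, then $|\partial_x \kappa| \leq C(1+|x|) \kappa$ by \eqref{eq:kappa}. Otherwise
$$ |\partial_x \kappa| \leq C |u-x| \phi(u-x)/\phi(x) \leq C(1+|x|), $$
because $y \phi(y)$ decreases for $y \geq 1$. Integrating against $\nu_1$ gives \eqref{eq:h1}.

Finally, $|(1+|h|)^{-1/2} - (1+h_1)^{-1/2}| \leq |h_0|/(1+h_1)$. So the left side of \eqref{eq:tilde} is at most the $L^2(\phi)$ norm of $h_0 h'/(1+h_1)$. The interval $[-R,R]$ contributes at most the first term on the right. For $|x| > R$, this function has modulus at most $C e^{10T|x|} \leq C e^{x^2/10}$ by \eqref{eq:h0} and \eqref{eq:h1}, which gives the second term.
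\end{proof}

\section{Leading term properties} \label{sec:props}

We first bound $\Lambda$ on both sides by a skewness term plus a tail of the variance.

\begin{proposition} \label{prop:evaluate}
For each $\eps \in (0,1/2]$ there are $C, c, \lambda_0 > 0$, depending only on $\eps$, with the following property. If $\ell \leq \lambda \leq \lambda_0$ and $a_{\pm} = \sqrt{2(1 \pm \eps) \log(1/\lambda)}$, then $\Lambda \leq C \ell$ and
$$ (1-\eps) L(a_+ \sqrt{n}) - C \lambda^{1+c} \leq \Lambda - \frac{\gamma^2}{2} \leq L(a_- \sqrt{n}) + C \lambda^{1+c}. $$
\end{proposition}
\begin{proof}
Use Definition \ref{def:split} with $\chi = \one_{[-1,1]}$ and $T=1$, and put $\Gamma = \av{h_1'^2/(1+h_1)}$. For $a \geq 1$ let $h_{>a}(x) = \int_{|u| > a} \kappa(x,u) \, d\nu(u)$. By \eqref{eq:CS} and \eqref{eq:kappa},
\begin{equation} \label{eq:large}
\av{ \frac{(h_{>a}')^2}{h_{>a}} } \leq \int_{|u| > a} \ep \left( u - \frac{V}{n-1} \right)^2 d\nu(u) \leq L(a \sqrt{n}) + C \ell^3.
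\end{equation}
Taking $a = 1$ gives $\Gamma \leq C \ell$ and, by Cauchy--Schwarz, $\av{|h_1'|} \leq C \ell$. Now expand
$$ \wt{\Lambda} = \av{h_0'^2} - \av{ \frac{h_0'^2 h_1}{1+h_1} } + 2 \av{ \frac{h_0' h_1'}{1+h_1} } + \Gamma. $$
The first term is $\gamma^2/2 + O(\ell^{3/2})$ by \eqref{eq:h0}. Let $R = 4 \sqrt{\log(1/\ell)}$. On $[-R,R]$ we have $|h_0| + |h_0'| \leq C \ell^{1/4}$, so this interval contributes $O(\ell^{5/4})$ to the two middle terms. Its complement contributes $O(e^{-R^2/8}) = O(\ell^2)$, by \eqref{eq:h0} and \eqref{eq:h1}. Using \eqref{eq:tilde} we obtain
$$ \Lambda = \gamma^2/2 + \Gamma + O(\ell^{5/4}) = O(\ell). $$
It remains to bound $\Gamma$.

For the upper bound, take $a = a_-$ and $g = h_1 - h_{>a}$. By \eqref{eq:CS}, $\Gamma$ is at most $\av{g'^2/(1+g)}$ plus the left side of \eqref{eq:large}. We have $|g'| \leq 2(a + |x|) g$, and H\"{o}lder's inequality gives
$$ \frac{g^2}{1+g} \leq g^{1+\eps} \leq \ell^{\eps} \int_{1 < |u| \leq a} \kappa(x,u)^{1+\eps} d\nu(u). $$
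Therefore, by \eqref{eq:kappa},
$$ \av{ \frac{g'^2}{1+g} } \leq C \ell^{1+\eps} \sup_{|u| \leq a} \ep \left[ (a+|Z|)^2 e^{(1+\eps)(uZ - u^2/2)} \right] \leq C a^2 \lambda^{1+\eps} e^{\eps(1+\eps) a^2/2} = C a^2 \lambda^{1 + \eps^3}. $$

For the lower bound, take $a = a_+$, $y = a - \sqrt{a}$ and $f(x) = x \one_{\{|x| > y\}}$. Completing the square and using \eqref{eq:kappa},
$$ \Gamma \geq \av{ 2 f h_1' - f^2 (1+h_1) } = \int_{|u| > 1} \ep \left[ Q ; |u+V| > y \right] d\nu(u) - \ep [Z^2; |Z| > y], $$
where $Q = (u+V)(u - \frac{n+1}{n-1} V)$. If $|u| > a$ and $|V| \leq \sqrt{a}$, then $|u+V| > y$ and $Q \geq (1 - 4/\sqrt{a}) u^2$. If $Q < 0$ and $|u+V| > y$, then $|u| < 3|V|$, so that $|V| > y/4$ and $|Q| \leq 24 V^2$. For small $\lambda_0$ it follows that
$$ \Gamma \geq (1-\eps) L(a \sqrt{n}) - 24 \ell \, \ep [Z^2; |Z| > y/4] - \ep [Z^2; |Z| > y]. $$
Also $y^2 \geq (2+\eps) \log(1/\lambda)$ for small $\lambda_0$, so the last two terms are $O(\lambda^{1+c})$.
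\end{proof}

Because of cancellation, $\Lambda$ can be far smaller than $\ell$. The next lemma allows us to measure errors against $\Lambda$ itself, and this is why Theorem \ref{thm:main} needs no assumption on the tails.

\begin{lemma} \label{lem:test}
For each integer $k \geq 1$ there is a constant $C_k$ such that
\begin{equation} \label{eq:moment}
\int u^2 \min(1,u^{2k}) \, d\nu(u) \leq C_k \big( \sqrt{\Lambda} + n^{-k} \big).
\end{equation}
Further, if $F: \re \rightarrow \mathbb{C}$ is smooth and $\| F \| := \max_{2 \leq j \leq 2k+2} \| F^{(j)} \|_\infty$ is finite, then
\begin{equation} \label{eq:test}
n \left| \ep F(X) - \ep F(G) \right| \leq C_k \big( \sqrt{\Lambda} + n^{-k} \big) \| F \|.
\end{equation}
\end{lemma}
\begin{proof}
Take $\chi = \one_{[-1,1]}$ again. Then $\av{(1+x^2) h_1} \leq \int_{|u| > 1} (2+u^2) \, d\nu \leq 3$, so $\av{(1+x^2)(1+|h|)} \leq C$ by \eqref{eq:h0}. Cauchy--Schwarz gives $\av{(1+|x|)|h'|} \leq C \sqrt{\Lambda}$.

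The Fourier transform of $h \phi$ is $e^{-t^2/2} B(t)$, where $B(t) = n(\wh{\mu}(t) e^{t^2/2n} - 1)$. So the transform of $h' \phi = (h\phi)' + x h \phi$ is $-i e^{-t^2/2} B'(t)$. Since $B(0) = 0$, we deduce that $B$, $B'$ and $B''$ are $O(\sqrt{\Lambda})$ on $[-1,1]$. Let $\mu_G$ be the law of $G$, and define the signed measure $\sigma = n u^2 (\mu - \mu_G)$. Then $\wh{\sigma} = -(e^{-t^2/2n} B)''$, so
\begin{equation} \label{eq:band}
| \wh{\sigma}(t) | \leq C \sqrt{\Lambda} \qquad \mbox{for $|t| \leq 1$.}
\end{equation}

The function $S(u) = (1 - (k/u) \sin(u/k))^k$ lies between two positive multiples of $\min(1,u^{2k})$. It is also the Fourier transform of a signed measure on $[-1,1]$ of total variation at most $2^k$. Hence $|\int S \, d\sigma| \leq C_k \sqrt{\Lambda}$ by \eqref{eq:band}. As $n \ep [G^2 S(G)] \leq C_k n^{-k}$, we obtain \eqref{eq:moment}, and the same bound for $\int \min(1,u^{2k}) \, d|\sigma|$.

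Now write $F(u) = F(0) + F'(0) u + u^2 F_1(u)$, where $F_1(u) = \int_0^1 (1-s) F''(su) \, ds$. The left side of \eqref{eq:test} equals $|\int F_1 \, d\sigma|$, and the derivatives of $F_1$ of orders $0$ to $2k$ are bounded by $\|F\|$. Inverting a Vandermonde matrix, we find $P(u) = \sum_{j=1}^{2k} c_j e^{iju/(2k)}$, with $|c_j| \leq C_k \|F\|$, whose derivatives at $0$ of orders $0$ to $2k-1$ agree with those of $F_1$. Then $|F_1 - P| \leq C_k \|F\| \min(1,u^{2k})$. We bound $\int P \, d\sigma$ by \eqref{eq:band}, and $\int (F_1 - P) \, d\sigma$ by the previous paragraph.
\end{proof}

\begin{corollary} \label{cor:poly}
If $Y$ is not Gaussian, there is an integer $k_0 \geq 1$ such that $\sqrt{\Lambda_n} \geq n^{-k_0}$ for all large $n$.
\end{corollary}
\begin{proof}
Otherwise, for every $k$ we have $\sqrt{\Lambda_n} \leq n^{-k}$ along a subsequence. There \eqref{eq:moment} gives $\ep [Y^2 \min(n^k, Y^{2k})] \leq 2 C_k$, so all moments of $Y$ are finite. Apply \eqref{eq:test} to a smooth compactly supported $F$ which equals $u^k$ near $0$. Multiplying by $n^{k/2-1}$ and passing to the limit along the subsequence gives $\ep Y^k = \ep Z^k$. This holds for all $k$, so $Y$ is Gaussian.
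\end{proof}

\section{Behaviour of truncated laws on convolution} \label{sec:conv}

\begin{assumption} \label{ass:small}
In this section, Section \ref{sec:compare} and Appendix \ref{sec:fourier} we fix integers $m, k \geq 1$, and constants may depend on $m$ and $k$ only. We assume that $J(U_m) \leq K$ and $K \ell \leq \ell_0$, where $\ell_0 = \ell_0(m,k) > 0$ is sufficiently small.
\end{assumption}

The Cram\'{e}r--Rao bound gives $K \geq 1$. Hence $\ell$ is small and, by \eqref{eq:ell}, $n$ is large and $K \leq n$. Set
$$ R = \sqrt{8(k+1) \log(1/\ell)}, \qquad T = \frac{R}{800(k+1)}, \qquad \delta = \sqrt{\Lambda} + \ell^k, \qquad \eta = \ell^{-1/10} \delta. $$
Then $T \geq 1$, $e^{-R^2/8} = \ell^{k+1}$ and $e^{2TR} = \ell^{-1/50}$. Proposition \ref{prop:evaluate} and \eqref{eq:moment} give
\begin{equation} \label{eq:sizes}
\delta \leq C \sqrt{\ell}, \qquad \eta \leq C \ell^{2/5}, \qquad L(\sqrt{n}) \leq C \delta.
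\end{equation}

Fix a smooth $\chi_0: \re \rightarrow [0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We now use Definition \ref{def:split} with $\chi(u) = \chi_0(u/T)$. Put $\mu_0 = \chi \mu$ and $\mu_1 = \mu - \mu_0$, so that $\nu_1 = n \mu_1$. For complex $z$ let
$$ M(z) = \int e^{zu} d\mu_0(u), \qquad \Delta(z) = n \big( M(z) e^{-z^2/2n} - 1 \big). $$

\begin{lemma} \label{lem:Delta}
If $|x| \leq R$ and $t \in \re$, then $|\Delta(x+it)| \leq C \eta (1+|t|)^{2k+2} e^{t^2/2n}$.
\end{lemma}
\begin{proof}
Let $z = x+it$ and $F(u) = \chi(u) e^{zu}$. Then
$$ \|F\| \leq C (1+|z|)^{2k+2} e^{2TR} \leq C \ell^{-1/10} (1+|t|)^{2k+2}. $$
Since $R^2 \leq C \log n$, we also have $n |\ep F(G) - e^{z^2/2n}| \leq n \ep [e^{R|G|}; |G| > 1] \leq C e^{-n/8} \leq C \ell^k$. Now apply \eqref{eq:test}, and note that $|e^{-z^2/2n}| \leq e^{t^2/2n}$.
\end{proof}

The hypothesis on $J(U_m)$ enters through the following lemma.

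\begin{lemma} \label{lem:fourier}
Let either $w(u) = \chi(u) e^{xu - x^2/2n}$ with $|x| \leq R$, or $w = \chi + s(1-\chi)$ with $s \in [0,1]$. Put $f_w(t) = \ep [w(X) e^{itX}]$ and $t_0 = 1/(2\sqrt{\ell})$. Then for $n-4 \leq j \leq n$ and $0 \leq d \leq 4$,
$$ |f_w(t)|^j \leq C e^{-ct^2} \quad \mbox{for $|t| \leq t_0$,} \qquad \int_{|t| > t_0} |t|^d |f_w(t)|^j \, dt \leq C K^{d/2} \zeta, $$
where $\zeta = e^{-c_0/(K\ell)}$ for a constant $c_0 > 0$.
\end{lemma}
\begin{proof} See Appendix \ref{sec:fourier}. \end{proof}

We also use Glaeser's inequality \cite{glaeser}: if $P \geq 0$ is twice continuously differentiable on $\re$, then
\begin{equation} \label{eq:glaeser}
P'(x)^2 \leq 2 \| P'' \|_\infty P(x).
\end{equation}
It holds because the quadratic $P(x) + s P'(x) + s^2 \|P''\|_\infty/2$ is at least $P(x+s) \geq 0$ for all $s$.

Write $\DD q(x) = q'(x) + x q(x)$, so that $\DD(f \phi) = f' \phi$. By Lemma \ref{lem:fourier}, the sub-probability measures $\mu_0^{*j}$, for $j \in \{n-1,n\}$, and $(\mu_0 + s \mu_1)^{*(n-2)}$ have densities with two bounded continuous derivatives. We call these densities $q_j$ and $\wt{q}_s$.

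\begin{proposition} \label{prop:local}
On $[-R,R]$ we have $|h_0| + |h_0'| \leq C \eta$ and
\begin{align}
|q_n - \phi| + |q_{n-1} - \phi| & \leq C (\ell^{2/5} + \zeta) \phi, \label{eq:loc1} \\
|\DD q_{n-1}| & \leq C (\ell^{2/5} + \sqrt{K} \zeta) \phi, \label{eq:loc2} \\
|\DD q_n - h_0' \phi| & \leq C (\eta^2 + \sqrt{K} \zeta) \phi. \label{eq:loc3}
\end{align}
Further, for $j \in \{n-1,n\}$,
\begin{equation} \label{eq:tail}
\int_{|x| > R} \left( \frac{(\DD q_j)^2}{q_j} + x^2 q_j \right) dx \leq C \ell^{2k}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $|x| \leq R$ and write $z = x + it$. Fourier inversion applied to $q_j(y) e^{xy}$ gives $q_j(y) = \frac{1}{2\pi} \int M(z)^j e^{-zy} dt$. Applying $\DD$ multiplies the integrand by $y - z$. Put $y = x$ and use $z^2/2 - zx = -(x^2+t^2)/2$ to obtain
\begin{equation} \label{eq:invert}
\frac{q_j(x)}{\phi(x)} = \int E_j(t) \phi(t) \, dt, \qquad \frac{\DD q_j(x)}{\phi(x)} = \int (-it) E_j(t) \phi(t) \, dt,
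\end{equation}
where $E_j(t) = M(z)^j e^{-z^2/2}$. That is,
$$ E_n = (1 + \Delta(z)/n)^n, \qquad E_{n-1} = (1 + \Delta(z)/n)^{n-1} e^{-z^2/2n}. $$
The function $h_0 \phi = n(\psi * \mu_0 - \phi)$ has Laplace transform $\Delta(z) e^{z^2/2}$. So in the same way
$$ h_0(x) = \int \Delta(z) \phi(t) \, dt, \qquad h_0'(x) = \int (-it) \Delta(z) \phi(t) \, dt, $$
and both are $O(\eta)$ by Lemma \ref{lem:Delta}.

Let $t_1 = \ell^{-1/(10k+10)} \leq t_0$. For $|t| \leq t_1$, Lemma \ref{lem:Delta} gives $|\Delta(z)| \leq C \ell^{1/5} \leq 1$, and hence
\begin{align*}
|E_n - 1 - \Delta(z)| & \leq |\Delta(z)|^2 \leq C \eta^2 (1+|t|)^{4k+4}, \\
|E_{n-1} - 1| & \leq C (|\Delta(z)| + |z|^2/n) \leq C \ell^{2/5} (1+|t|)^{2k+2}.
\end{align*}
For $|t| > t_1$ we use $|E_j(t)| \phi(t) \leq |f_w(t)|^j$, where $w(u) = \chi(u) e^{xu - x^2/2n}$. By Lemmas \ref{lem:Delta} and \ref{lem:fourier}, for $d \in \{0,1\}$,
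$$ \int_{|t| > t_1} |t|^d \big( |E_j| + 1 + |\Delta(z)| \big) \phi(t) \, dt \leq C e^{-c t_1^2} + C K^{d/2} \zeta \leq C \eta^2 + C K^{d/2} \zeta, $$
since $\eta \geq \ell^k$. Substituting in \eqref{eq:invert} proves \eqref{eq:loc1}--\eqref{eq:loc3}.

For \eqref{eq:tail}, let $P(y) = q_j(y) e^{Ry}$. Fourier inversion and Lemma \ref{lem:fourier} with $x = R$ give $\|P\|_\infty + \|P''\|_\infty \leq C K e^{R^2/2}$. Now $\DD q_j(y) = e^{-Ry}(P'(y) + (y-R) P(y))$. So by \eqref{eq:glaeser} the integrand of \eqref{eq:tail} at $y > R$ is at most $C K y^2 e^{R^2/2 - Ry}$. Its integral is at most $C K R e^{-R^2/2} \leq C \ell^{2k}$, as $K \leq 1/\ell$. The left tail is treated in the same way.
\end{proof}

\begin{lemma} \label{lem:crude}
For $s \in [0,1]$ we have $\int \wt{q}_s \leq 1$, $\int x^2 \wt{q}_s \leq 1$ and $\int (\DD \wt{q}_s)^2/\wt{q}_s \leq C(1 + K^2 \zeta)$.
\end{lemma}
\begin{proof}
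The first two bounds hold because $\mu_0 + s \mu_1 \leq \mu$. Let $f = f_w$ with $w = \chi + s(1-\chi)$. Then $|f| \leq 1$, $|f''| \leq 1/n$ and
$$ |f'(t)| \leq |\ep X (e^{itX} - 1)| + \ep [|X|; |X| > 1] \leq (|t|+1)/n. $$
The function $P = (1+x^2) \wt{q}_s$ has Fourier transform $f^{n-2} - (f^{n-2})''$, of modulus at most $C(1+t^2)|f|^{n-4}$. So $\|P''\|_\infty \leq C(1 + K^2 \zeta)$ by Lemma \ref{lem:fourier}. By \eqref{eq:glaeser},
$$ \frac{(\wt{q}_s{}')^2}{\wt{q}_s} = \frac{(P' - 2x \wt{q}_s)^2}{(1+x^2) P} \leq \frac{4 \|P''\|_\infty}{1+x^2} + 2 \wt{q}_s, $$
and the last bound follows on integrating.
\end{proof}

\section{Comparison with the leading term} \label{sec:compare}

We treat numerator and denominator together. For a pair of functions $(a,b)$ with $b \geq 0$, and a finite positive measure $\pi$ with finite second moment, define
$$ N(a,b) = \left( \int \frac{a^2}{b} \right)^{1/2}, \qquad \EE(a,b) = \int \left( \frac{a^2}{b} + (x^2 + R^2) b \right), $$
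$$ (a,b) \star \pi = \big( a * \pi + b * (u\pi), \; b * \pi \big), $$
where $u \pi$ denotes the measure $u \, d\pi(u)$. The operation $\star$ is chosen so that $(\DD q, q) \star \pi = (\DD(q * \pi), q * \pi)$. By \eqref{eq:CS}, $\EE$ is subadditive under sums and integrals of pairs, and
\begin{equation} \label{eq:energy}
\EE \big( (a,b) \star \pi \big) \leq 2 \pi(\re) \, \EE(a,b) + 4 \int u^2 d\pi \int b.
\end{equation}

Let $\phi_R = \phi \one_{[-R,R]}$. We compare both $\sqrt{\Jst(U_n)}$ and $\sqrt{\Lambda}$ with $N_* = N(a_*,b_*)$, where
$$ (a_*,b_*) = (h_0' \phi_R, \phi_R) + (0,\phi_R) \star \nu_1. $$
This pair satisfies
\begin{equation} \label{eq:star}
|a_*| \leq (|x| + R) b_*, \qquad \phi_R * (|u| \nu_1) \leq |a_*| + C \eta \phi_R.
\end{equation}
The first bound holds since $|h_0'| \leq C \eta \leq R$ on $[-R,R]$, and $|u| \leq |x| + R$ whenever $\phi_R(x-u) > 0$. It shows that $N_*$ is finite. For the second, note that $\phi_R(x-u) \leq \phi_R(x)$ when $ux \leq 0$. Therefore
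$$ \phi_R * (|u| \nu_1) \leq |\phi_R * (u \nu_1)| + 2 \phi_R \int |u| \, d\nu_1, $$
where $\phi_R * (u \nu_1) = a_* - h_0' \phi_R$, and $\int |u| \, d\nu_1 \leq L(\sqrt{n}) \leq C \eta$ by \eqref{eq:sizes}.

\begin{lemma} \label{lem:compare}
Let $(a,b) = (a_0,b_0) + (a_1,b_1) \star \nu_1 + (a_2,b_2)$ with $b_2 \geq 0$. Suppose that for some $\theta, \xi \geq 0$ and for $i \in \{0,1\}$,
$$ b_i \geq \phi_R/2, \qquad |b_i - \phi_R| \leq \theta \phi_R, \qquad |a_1| \leq \theta \phi_R, \qquad |a_0 - h_0' \phi_R| \leq \xi \phi_R. $$
Then $|N(a,b) - N_*| \leq C \big( \theta N_* + \theta \eta + \xi + \EE(a_2,b_2)^{1/2} \big)$.
\end{lemma}
\begin{proof}
Put $(\ol{a}, \ol{b}) = (a - a_2, b - b_2)$. Then $\ol{b} \geq b_*/2 \geq \phi_R/2$ and $|\ol{b} - b_*| \leq \theta b_*$. As $\nu_1$ is carried by $\{|u| > 1\}$, \eqref{eq:star} gives
$$ |\ol{a} - a_*| \leq \xi \phi_R + 2 \theta \, \phi_R * (|u| \nu_1) \leq 2 \theta |a_*| + (\xi + C \theta \eta) \phi_R. $$
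Since $N(\cdot,b)$ satisfies the triangle inequality and decreases in $b$,
$$ |N(a,b) - N(a_*,b)| \leq N(\ol{a} - a_*, \ol{b}) + N(a_2,b_2) \leq C(\theta N_* + \theta \eta + \xi) + \EE(a_2,b_2)^{1/2}. $$
Next we change the denominator. By the first part of \eqref{eq:star},
$$ 0 \leq N(a_*,\ol{b})^2 - N(a_*,b)^2 \leq \int (a_*/\ol{b})^2 \, b_2 \leq 8 \EE(a_2,b_2). $$
Finally $|N(a_*,\ol{b})^2 - N_*^2| \leq 2 \theta N_*^2$, so that $|N(a_*,\ol{b}) - N_*| \leq 2 \theta N_*$. The three estimates together give the result.
\end{proof}

\begin{proposition} \label{prop:master}
Under Assumption \ref{ass:small}, with $C, c > 0$ depending only on $m$ and $k$,
$$ \left| \sqrt{\Jst(U_n)} - \sqrt{\Lambda} \right| \leq C \left( \ell^{1/4} \sqrt{\Lambda} + \frac{L(\sqrt{n})}{\sqrt{\log(1/\ell)}} + \ell^k + \sqrt{K} e^{-c/(K\ell)} \right). $$
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:compare} twice. First, $\wt{\Lambda}^{1/2}$ is the value of $N$ at
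$$ \big( h' \phi, (1+h_1) \phi \big) = (h_0' \phi, \phi) + (\DD \psi, \psi) \star \nu_1. $$
Let $(a_0,b_0)$ and $(a_1,b_1)$ be the restrictions of $(h_0' \phi, \phi)$ and $(\DD \psi, \psi)$ to $[-R,R]$, and let $(a_2,b_2)$ be the remainder. Since $\DD \psi = -x \psi/(n-1)$, the hypotheses hold with $\xi = 0$ and $\theta = C R^2/n \leq C \ell^{2/5}$. By \eqref{eq:h0} and \eqref{eq:energy}, $\EE(a_2,b_2) \leq C e^{-R^2/4} \leq C \ell^{2k}$. So the lemma and \eqref{eq:tilde} give
$$ \big| \wt{\Lambda}^{1/2} - N_* \big| \leq C \big( \ell^{2/5} N_* + \ell^{3/10} \delta + \ell^k \big), \qquad \big| \Lambda^{1/2} - \wt{\Lambda}^{1/2} \big| \leq C \big( \ell^{2/5} \wt{\Lambda}^{1/2} + \ell^k \big). $$
As $\ell$ is small, it follows that $\wt{\Lambda}^{1/2} \leq C \delta$, that $N_* \leq C \delta$, and that
\begin{equation} \label{eq:first}
\big| \sqrt{\Lambda} - N_* \big| \leq C (\ell^{3/10} \delta + \ell^k).
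\end{equation}

Second, let $p$ be the density of $U_n$. Taylor's formula for $s \mapsto (\mu_0 + s \mu_1)^{*n}$ gives
$$ p = q_n + q_{n-1} * \nu_1 + p_2, \qquad p_2 = \frac{n-1}{n} \int_0^1 (1-s) \, \wt{q}_s * \nu_1 * \nu_1 \, ds. $$
The three terms correspond to no, one, and at least two large summands. So $\sqrt{\Jst(U_n)}$ is the value of $N$ at
$$ (\DD p, p) = (\DD q_n, q_n) + (\DD q_{n-1}, q_{n-1}) \star \nu_1 + (\DD p_2, p_2). $$
Write $L_* = L(\sqrt{n})$. Since $\nu_1$ is carried by $\{|u| > T\}$, the measure $\pi = \nu_1 * \nu_1$ has $\pi(\re) \leq L_*^2/T^4$ and $\int u^2 d\pi \leq 4 L_*^2/T^2$. By \eqref{eq:energy} and Lemma \ref{lem:crude},
$$ \EE(\DD p_2, p_2) \leq \frac{C L_*^2}{T^4} (R^2 + K^2 \zeta) + \frac{C L_*^2}{T^2} \leq \frac{C L_*^2}{\log(1/\ell)} + C \zeta, $$
where we used $K L_* \leq K \ell \leq 1$.

Now let $(a_0,b_0)$ and $(a_1,b_1)$ be the restrictions of $(\DD q_n,q_n)$ and $(\DD q_{n-1},q_{n-1})$ to $[-R,R]$. By \eqref{eq:tail} and \eqref{eq:energy}, the remainder has $\EE(a_2,b_2) \leq C \ell^{2k} + \EE(\DD p_2,p_2)$. By \eqref{eq:loc1} we have $b_i \geq \phi_R/2$ for small $\ell_0$. By Proposition \ref{prop:local}, the other hypotheses hold with $\theta = C(\ell^{2/5} + \sqrt{K} \zeta)$ and $\xi = C(\eta^2 + \sqrt{K} \zeta)$. Using $N_* \leq C \delta$ and \eqref{eq:sizes}, we obtain
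$$ \left| \sqrt{\Jst(U_n)} - N_* \right| \leq C \left( \ell^{3/10} \delta + \frac{L_*}{\sqrt{\log(1/\ell)}} + \ell^k + \sqrt{K \zeta} \right). $$
Together with \eqref{eq:first} this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K = J(U_m)$ and $k = k_0 + 1$, with $k_0$ from Corollary \ref{cor:poly}, so that $n^{-k} = o(\sqrt{\Lambda})$. Since $\ell \rightarrow 0$, Assumption \ref{ass:small} holds for large $n$, and $\Lambda \rightarrow 0$. By \eqref{eq:moment} we have $L(\sqrt{n}) = O(\sqrt{\Lambda})$. The case $k=1$ of \eqref{eq:moment} reads
\begin{equation} \label{eq:ellLambda}
\ell \leq C (\sqrt{\Lambda} + 1/n).
\end{equation}
Hence $\ell^k = O(\Lambda^{k/2} + n^{-k}) = o(\sqrt{\Lambda})$. Finally $e^{-c/(K\ell)} = O(\ell^k)$. So every term on the right in Proposition \ref{prop:master} is $o(\sqrt{\Lambda})$.
\end{proof}

\section{Necessary and sufficient conditions} \label{sec:rates}

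For a fixed $Y$ with $J(U_m) < \infty$, Proposition \ref{prop:master} with $k=1$ and the bound $\Lambda \leq C \ell$ give
\begin{equation} \label{eq:additive}
\Jst(U_n) = \Lambda_n + O(\ell_n^{5/4}).
\end{equation}
So for large $n$ the bounds of Proposition \ref{prop:evaluate} also apply to $\Jst(U_n)$, with constants depending on $Y$.

\begin{proof}[Proof of Theorem \ref{thm:rates}]
We may assume that $Y$ is not Gaussian. Let $0 < \rho \leq 1$. By \eqref{eq:ell}, if $L(x) \leq x^{-2\rho + o(1)}$ then $\ell_n \leq n^{-\rho + o(1)}$. Whenever this last bound holds, we can use Proposition \ref{prop:evaluate} with $\lambda = \max(\ell_n, n^{-\rho}) = n^{-\rho + o(1)}$. With \eqref{eq:additive} it gives
\begin{equation} \label{eq:sandwich}
(1-\eps) L(x_n^+) - O(n^{-(1+c)\rho}) \leq \Jst(U_n) - \frac{\gamma^2}{2} \leq L(x_n^-) + O(n^{-(1+c)\rho}),
\end{equation}
where $x_n^{\pm} \sim \sqrt{2(1 \pm \eps) \rho n \log n}$ and $c > 0$ depends only on $\eps$. Note that $L$ is monotone and $x_{n+1}^{\pm}/x_n^{\pm} \rightarrow 1$. When $\rho = r$ we have $(x_n^{\pm})^2/(4r \log x_n^{\pm}) \sim (1 \pm \eps) n$, and therefore
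\begin{equation} \label{eq:limsup}
\limsup_{n \rightarrow \infty} \, n^r L(x_n^{\pm}) = (1 \pm \eps)^{-r} A_r,
\end{equation}
and similarly for lower limits.

Suppose that $A_r < \infty$, so that we may take $\rho = r$. If $r = 1$, then $\ep |Y|^3 < \infty$ and $n \gamma^2 \rightarrow \gamma_3^2$. If $r < 1$, then $|\gamma| \leq n^{-1/2} \int_0^{\sqrt{n}} L(x) \, dx$ gives $\gamma^2 \leq n^{-\min(1,2r) + o(1)} = o(n^{-r})$. The stated formulas follow from \eqref{eq:sandwich} and \eqref{eq:limsup} on letting $\eps \rightarrow 0$.

Conversely, suppose that $\Jst(U_n) = O(n^{-r})$. By Theorem \ref{thm:main} and \eqref{eq:ellLambda}, the bound $\ell_n \leq n^{-\rho + o(1)}$ holds with $\rho = r/2$. If it holds for some $\rho \leq r$, then \eqref{eq:sandwich} with $\eps = 1/2$ gives $L(x_n^+) = O(n^{-\rho'})$, where $\rho' = \min(r,(1+c)\rho)$. Hence $L(x) \leq x^{-2\rho' + o(1)}$, and the bound holds for $\rho'$. After finitely many steps we reach $\rho = r$. One more application gives $L(x_n^+) = O(n^{-r})$, so $A_r < \infty$ by \eqref{eq:limsup}.
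\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:johnson}]
We have $L(x) = x^2 \pr(|Y| > x) + \int_x^\infty 2y \pr(|Y| > y) \, dy$, so
\begin{equation} \label{eq:tailform}
A_r < \infty \quad \mbox{if and only if} \quad \pr(|Y| > x) = O \left( x^{-2-2r} (\log x)^r \right).
\end{equation}
By Theorem \ref{thm:rates}, it remains to show that $\Jst(U_n) = O(1/n)$ implies \eqref{eq:johnson} for non-Gaussian $Y$.

The Blachman--Stam inequality states that $1/J(W_1 + W_2) \geq 1/J(W_1) + 1/J(W_2)$ for independent $W_1, W_2$ of finite Fisher information, with equality only if both are Gaussian \cite{stam,blachman,carlen}. Iterating it gives $\Jst(U_n) < \Jst(Y)$ for all $n \geq 2$. So the numbers $(\Jst(Y)/\Jst(U_n) - 1)/(n-1)$ are all positive. Their lower limit is positive because $\Jst(U_n) = O(1/n)$, and we take $\Theta$ to be their infimum.
\end{proof}

\begin{example} In each case assume that $J(U_m) < \infty$ for some $m$.
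\begin{enumerate}
\item If $Y$ is symmetric and $\pr(|Y| > x) \sim B x^{-4} \log x$, then $n \Jst(U_n) \rightarrow B/2$. Here the rate is exactly $1/n$, although the skewness is zero and the fourth moment is infinite.
\item If $L$ is regularly varying with index $-2r$, where $0 < r < 1$, then \eqref{eq:sandwich} gives $\Jst(U_n) \sim L(\sqrt{2 r n \log n})$. For instance, the Student density $2/(\pi (1+y^2)^2)$ has
$$ \Jst(U_n) \sim \frac{4}{\pi \sqrt{n \log n}}. $$
\item If $\ep Y^4 < \infty$, then $L(x) = o(x^{-2})$ and $\gamma = \gamma_3/\sqrt{n} + O(1/n)$. So \eqref{eq:sandwich} improves the remainder in \eqref{eq:bcg} to $o(1/(n \log n))$, matching the result for entropy in \cite{bcgentropy}.
\end{enumerate}
\end{example}

\begin{remark}
Under the hypothesis of Theorem \ref{thm:rates}, the relative entropy also satisfies $D(U_n \| Z) = O(n^{-r})$ if and only if $A_r < \infty$. Indeed, the de Bruijn identity \cite{barron} states that $2 D(U_n \| Z) = \int_0^\infty \Jst(U_n + \sqrt{t} Z)/(1+t) \, dt$. With the Blachman--Stam inequality it gives
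$$ (\log 2) \, \Jst(U_n + Z) \leq 2 D(U_n \| Z) \leq \Jst(U_n). $$
We apply Theorem \ref{thm:rates} to $Y$ and to $(Y+Z)/\sqrt{2}$, using \eqref{eq:tailform} and $\pr(|Y| > x) \leq 2 \pr(|Y+Z| > x)$.
\end{remark}

\section{Optimal uniform bounds} \label{sec:uniform}

We now prove Theorem \ref{thm:uniform}. Write $\tau = n/\beta$ and $K = 1 + I$. We use two known consequences of integration by parts and Cauchy--Schwarz. Let $W$ have mean $0$, variance $1$ and finite Fisher information. For the functions $F(x) = x^2 - 1$ (when $\ep W^4 < \infty$) and $F(x) = e^{itx}$,
\begin{equation} \label{eq:dual}
\left| \ep \left[ W F(W) - F'(W) \right] \right|^2 = \left| \ep \left[ (\varrho_W(W) + W) F(W) \right] \right|^2 \leq \Jst(W) \, \ep |F(W)|^2,
\end{equation}
as in the proof of \cite[Lemma 1.3]{johnson}. Also (see Zhang \cite{zhang}),
\begin{equation} \label{eq:zhang}
\left| \ep e^{itW} \right|^2 \leq \frac{J(W)}{J(W) + t^2}.
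\end{equation}
To check this, choose $\alpha$ so that $\varphi := \ep \cos(tW + \alpha)$ equals $|\ep e^{itW}|$. Then $t^2 \varphi^2 = (\ep [\varrho_W(W) \sin(tW + \alpha)])^2 \leq J(W)(1 - \varphi^2)$.

\begin{proof}[Proof of the upper bound in \eqref{eq:twosided}]
The Blachman--Stam inequality gives $\Jst(U_n) \leq I$. Let $C_0$ be a large absolute constant. If $\tau \leq C_0 K$, then $I \leq C \Psi_c(I,\tau)$ and we are done: use the term $\min(I,1)/\tau$ when $I \leq 1$, and the exponential term when $I \geq 1$.

Otherwise $K \ell \leq K/\tau \leq 1/C_0$. Apply Proposition \ref{prop:master} with $m = k = 1$, and Proposition \ref{prop:evaluate} with $\eps = 1/2$ and $\lambda = 1/\tau$. We obtain
$$ \Jst(U_n) \leq C \left( \gamma^2 + L(\sqrt{n \log \tau}) + \tau^{-1-c} + K e^{-c\tau/K} \right). $$
We have $\gamma_3^2 \leq \beta$ by Cauchy--Schwarz and $\gamma_3^2 \leq I \beta$ by \eqref{eq:dual}. Since $|\gamma - \gamma_3/\sqrt{n}| \leq 1/\tau$, this gives $\gamma^2 \leq 2 \min(I,1)/\tau + 2/\tau^2$. The second term is at most $1/(\tau \log \tau)$. The last term is at most $2I e^{-c\tau/(2I)}$ if $I \geq 1$, and at most $C/\tau^2$ if $I \leq 1$.
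\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:twosided}]
For $v \in (0,1)$ and $a > 0$ let
$$ W_{v,a} = \sqrt{1-v} \, Z + a (\Pi - v/a^2), $$
where $\Pi$ is an independent Poisson variable with mean $v/a^2$. This has mean $0$, variance $1$, third moment $va$, fourth moment $3 + va^2$, and Fisher information at most $1/(1-v)$.

Given $v \leq I/K$, choose $a$ with $v a^2 = 1/(4\tau)$ and take $Y = W_{v,a\sqrt{n}}$. Then $\Jst(Y) \leq I$ and $\ep Y^4 = 3 + \beta/4 \leq \beta$, and $U_n$ has the law of $W = W_{v,a}$. We bound $\Jst(W)$ in three ways.

(i) Take $v = I/K$. By \eqref{eq:dual} with $F(x) = x^2-1$,
$$ \Jst(W) \geq \frac{v^2 a^2}{2 + v a^2} = \frac{v}{8\tau + 1} \geq \frac{\min(I,1)}{16 \tau + 2}. $$

(ii) Suppose that $I \geq 1$, and again take $v = I/K \geq 1/2$. Let $f$ be the characteristic function of $W$. Put $t = 2\pi/a$ and $y = t^2/K \leq 16 \pi^2 \tau/I$. At this $t$ we have $|f(t)|^2 = e^{-y}$ and $f'(t) = -(1-v) t f(t)$. If $y \leq 1/4$, then \eqref{eq:zhang} gives $J(W) \geq Ky/(e^y - 1) \geq 3K/4$, so $\Jst(W) \geq K/4$. If $y \geq 1/4$, then \eqref{eq:dual} with $F(x) = e^{itx}$ gives
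$$ \Jst(W) \geq |f'(t) + t f(t)|^2 = v^2 K y e^{-y} \geq K e^{-y}/16. $$
In both cases $\Jst(W) \geq (I/16) e^{-16 \pi^2 \tau/I}$.

(iii) Take $v = \min \{ I/K, \; \eps_0/(1 + \tau \log(e+\tau)) \}$, where $\eps_0$ is a small absolute constant. Then $a^2 \geq \log(e+\tau)/(4\eps_0)$. Since $\varrho_W(W) = -\ep[Z|W]/\sqrt{1-v}$,
$$ (1-v) \Jst(W) = v - \ep \, {\rm Var}(Z|W). $$
Estimate $Z$ by $\wh{Z} = (W - W^\circ)/\sqrt{1-v}$, where $W^\circ$ is the point of $a\mathbb{Z} - v/a$ nearest to $W$. Then $|\wh{Z}| \leq |Z|$ always, and $\wh{Z} = Z$ when $|Z| < a/2$. Hence
$$ \ep \, {\rm Var}(Z|W) \leq 4 \ep [Z^2; |Z| \geq a/2] \leq C e^{-a^2/10} = 4 C v \tau a^2 e^{-a^2/10} \leq 4 C v a^2 e^{(4\eps_0 - 1/10) a^2}. $$
As $a^2 \geq 1/(4\eps_0)$, this is at most $v/2$ for small $\eps_0$. So $\Jst(W) \geq v/2$.

We now combine these. If $\tau \leq 1$, then $\mathcal{J}_n(I,\beta) \geq cI$, by (i) when $I \leq 1$ and by (ii) when $I \geq 1$. If $\tau \geq 1$, we use
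$$ \Psi_C(I,\tau) \leq \frac{\min(I,1)}{\tau} + \min \left\{ I, \frac{1}{\tau \log(e+\tau)} \right\} + I e^{-C\tau/I}, $$
with $C \geq 16 \pi^2$. Up to an absolute factor, $\mathcal{J}_n(I,\beta)$ dominates the first term by (i) and the second by (iii). It dominates the third by (ii) when $I \geq 1$. When $I \leq 1$, the third term is at most the first.
\end{proof}

\begin{proof}[Proof of \eqref{eq:BE} and its optimality]
We always have $\tau \Psi_c(I,\tau) \leq \min(I,1) + 1/\log(e+\tau) + I^2/c$. This gives \eqref{eq:BE} if $I \geq 1$, or if $I \leq 1$ and $\tau \geq I^{-1/2}$. In the remaining case $\tau \Psi_c(I,\tau) \leq \tau I \leq \sqrt{I} \leq C/\log(e + 1/I)$.

For optimality, take $n = \lceil \beta \max(I,1/I) \rceil$ in the lower bound of \eqref{eq:twosided}. Then $\tau \Psi_C(I,\tau)$ is at least $e^{-2C} I^2$ if $I \geq 1$, and at least $1/\log(e + 2/I)$ if $I \leq 1$.
\end{proof}

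\section{Future work} \label{sec:future}

The following questions are not settled here.
\begin{enumerate}
\item Johnson \cite[Theorem 6.3]{johnson} also proves that $(1 + \Theta^{(2)}(n-1)) \Jst(U_n)$ is non-increasing. The tail condition of Corollary \ref{cor:johnson} is necessary for such monotonicity with a positive constant, but we have not determined which laws possess it.
\item It would be useful to have good numerical constants in \eqref{eq:BE}. The Gaussian--Poisson laws of Section \ref{sec:uniform} are natural candidates for near-extremizers.
\item For relative entropy, the natural leading term is $\av{(1+|h_n|) \log(1+|h_n|) - |h_n|}$. Does the analogue of Theorem \ref{thm:main} hold when only the relative entropy is eventually finite?
\item Definition \ref{def:leading} extends to random vectors and to summands with different laws. It would be of interest to extend the theorems too, with the correct dependence on the dimension.
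\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:fourier}} \label{sec:fourier}

Let $X'$ be an independent copy of $X$, so that $1 - |\wh{\mu}(t)|^2 = \ep [1 - \cos t(X-X')]$. We first bound this quantity from below.

Put $b = 2\sqrt{\ell} = 1/t_0 \leq 1$. Then $\ep [X^2; |X| > b] \leq \ell/(n b^2) = 1/(4n)$, and $\pr(|X| > b) \leq 1/(16 n \ell) \leq 1/12$. Since $\ep X = 0$, Cauchy--Schwarz gives $(\ep[X; |X| \leq b])^2 \leq 1/(48n)$. Hence
$$ \ep \left[ (X-X')^2; |X| \leq b, |X'| \leq b \right] \geq 2 \left( \frac{11}{12} \cdot \frac{3}{4n} - \frac{1}{48n} \right) \geq \frac{1}{n}. $$
As $1 - \cos y \geq y^2/3$ for $|y| \leq 2$, we get $n(1 - |\wh{\mu}(t)|^2) \geq t^2/3$ for $|t| \leq t_0$. Further, \eqref{eq:zhang} applied to $U_m$ gives
\begin{equation} \label{eq:decay}
|\wh{\mu}(t)|^{2m} \leq \left( 1 + \frac{t^2}{nK} \right)^{-1},
\end{equation}
so that $n(1 - |\wh{\mu}(t)|^2) \geq c \min(n, t^2/K)$ for all $t$.

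Next we transfer these bounds to $f_w$. For both types of weight $\ep w(X) \leq 1 + C/n$; for the first type this is Lemma \ref{lem:Delta} with $t=0$. Also $w \geq 1/3$ on $[-1/R,1/R]$, and $\pr(|X| > 1/R) \leq R^4 \ell/n \leq 1/n$. Therefore
$$ |f_w(t)|^2 = (\ep w(X))^2 - \ep \left[ w(X) w(X') (1 - \cos t(X-X')) \right] \leq 1 + \frac{C}{n} - \frac{1 - |\wh{\mu}(t)|^2}{9}. $$
For any $n/4 \leq j \leq n$ it follows that
\begin{equation} \label{eq:fw}
|f_w(t)|^j \leq C e^{-ct^2} \quad (|t| \leq t_0), \qquad |f_w(t)|^j \leq C e^{-c \min(n,t^2/K)} \quad (t \in \re).
\end{equation}
This proves the first assertion. For the second, let $n-4 \leq j \leq n$ and consider two ranges of $t$.

\medskip

\noindent {\it The range $t_0 < |t| \leq \sqrt{nK}$.} We use a classical positivity argument of Wiener. Choose an even $j' \in [n/4,n/2]$. Then $|f_w|^{j'}$ is the Fourier transform of a finite positive measure $\pi$. The function $\Omega(t) = (1 - |t|/t_0)_+$ has $\wh{\Omega} \geq 0$, so for any real $\alpha$,
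$$ \int \Omega(t-\alpha) |f_w(t)|^{j'} dt = \int e^{i \alpha u} \, \wh{\Omega}(u) \, d\pi(u) \leq \int \wh{\Omega} \, d\pi = \int \Omega(t) |f_w(t)|^{j'} dt \leq C. $$
Thus $|f_w|^{j'}$ has integral at most $C$ over every interval of length $t_0$. Bound the remaining factor $|f_w|^{j-j'}$ by \eqref{eq:fw}, and sum over the sets $l t_0 < |t| \leq (l+1) t_0$. Since $t_0^2/K = 1/(4K\ell) \geq 1$, this range contributes at most
$$ C \sum_{l \geq 1} \big( (l+1) t_0 \big)^d e^{-c l^2 t_0^2/K} \leq C K^{d/2} e^{-c/(K\ell)}. $$

\noindent {\it The range $|t| > \sqrt{nK}$.} By \eqref{eq:decay} and $K \leq n$, we have $|\wh{\mu}(t)| \leq n |t|^{-1/m}$. A weight of the first type satisfies $\|w\|_1 + \|w''\|_1 \leq C T R^2 e^{2TR} \leq Cn$, so $|\wh{w}(y)| \leq Cn/(1+y^2)$. Splitting the integral $f_w(t) = \frac{1}{2\pi} \int \wh{w}(y) \wh{\mu}(t-y) \, dy$ at $|y| = |t|/2$ gives
$$ |f_w(t)| \leq C n^2 |t|^{-1/m} \qquad \mbox{for $|t| \geq 1$.} $$
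The same holds for the second type, where $f_w = s \wh{\mu} + (1-s) f_\chi$.

Hence $|f_w(t)| \leq |t|^{-1/(2m)}$ for $|t| \geq n^{6m}$, and these $t$ contribute at most $C e^{-n}$. By \eqref{eq:fw}, the values $\sqrt{nK} < |t| < n^{6m}$ contribute at most $C n^{30m} e^{-cn}$. Since $n \geq 3/(4K\ell)$, both contributions are at most $C e^{-c_0/(K\ell)}$ for a suitable $c_0 > 0$. \qed

\begin{thebibliography}{99}

\bibitem{abbn} S.~Artstein, K.~M. Ball, F.~Barthe and A.~Naor. On the rate of convergence in the entropic central limit theorem. {\em Probab. Theory Related Fields}, 129:381--390, 2004.

\bibitem{barron} A.~R. Barron. Entropy and the central limit theorem. {\em Ann. Probab.}, 14:336--342, 1986.

\bibitem{blachman} N.~M. Blachman. The convolution inequality for entropy powers. {\em IEEE Trans. Inform. Theory}, 11:267--271, 1965.

\bibitem{bcgentropy} S.~G. Bobkov, G.~P. Chistyakov and F.~G\"{o}tze. Rate of convergence and Edgeworth-type expansion in the entropic central limit theorem. {\em Ann. Probab.}, 41:2479--2512, 2013.

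\bibitem{bcgfisher} S.~G. Bobkov, G.~P. Chistyakov and F.~G\"{o}tze. Fisher information and the central limit theorem. {\em Probab. Theory Related Fields}, 159:1--59, 2014.

\bibitem{carlen} E.~A. Carlen. Superadditivity of Fisher's information and logarithmic Sobolev inequalities. {\em J. Funct. Anal.}, 101:194--211, 1991.

\bibitem{dwx} C.-S. Deng, L.~Wang and L.~Xu. Quantitative bounds for high dimensional entropic CLT. arXiv:2604.05861, 2026.

\bibitem{dung} N.~T. Dung. Rates of Fisher information convergence in the central limit theorem for nonlinear statistics. arXiv:2205.14446.

\bibitem{glaeser} G.~Glaeser. Racine carr\'{e}e d'une fonction diff\'{e}rentiable. {\em Ann. Inst. Fourier}, 13:203--210, 1963.

\bibitem{hall} P.~Hall. {\em Rates of Convergence in the Central Limit Theorem}. Pitman, 1982.

\bibitem{ibragimov} I.~A. Ibragimov. On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables. {\em Theory Probab. Appl.}, 11:559--579, 1966.

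\bibitem{johnson} O.~Johnson. Maximal correlation and the rate of Fisher information convergence in the Central Limit Theorem. {\em IEEE Trans. Inform. Theory}, 66:4992--5002, 2020. Statement numbers refer to the arXiv version.

\bibitem{jb} O.~Johnson and A.~R. Barron. Fisher information inequalities and the central limit theorem. {\em Probab. Theory Related Fields}, 129:391--409, 2004.

\bibitem{nagaev} S.~V. Nagaev. Large deviations of sums of independent random variables. {\em Ann. Probab.}, 7:745--789, 1979.

\bibitem{stam} A.~J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. {\em Information and Control}, 2:101--112, 1959.

\bibitem{zhang} Z.~Zhang. Inequalities for characteristic functions involving Fisher information. {\em C. R. Math. Acad. Sci. Paris}, 344:327--330, 2007.

\end{thebibliography}

\end{document}
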